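\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Infinitely many super level domains]{Eigenfunctions with infinitely many
super level domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

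\keywords{Eigenfunction, Level set, Extended Courant property.}
\subjclass[2010]{35P99, 58J50.}

\begin{abstract}
B\'erard, Charron and Helffer proved that the torus and the sphere carry smooth
metrics, arbitrarily close to the standard ones, with an eigenfunction $\Phi$
such that $\set{\Phi>1}$ has infinitely many connected components. We give a
short proof, which works on every closed surface and for every positive
eigenvalue. Near a maximum point, we replace an eigenfunction by an explicit
function with the same value, gradient and Laplacian at that point. A
logarithmic cut-off does this with an arbitrarily small conformal change of the
metric. On the sphere, we also show that the change can be made small in the
$C^\infty$ topology for every positive eigenvalue but the first.
\end{abstract}

\maketitle

\section{Introduction}\label{S-int}

Let $(M,g)$ be a smooth, closed, connected Riemannian surface, and let
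\begin{equation}
0=\lambda_1(g)<\lambda_2(g)\le\lambda_3(g)\le\cdots
\end{equation}
be the eigenvalues of $-\Delta_g$, repeated according to multiplicity. A
\emph{labelling} of an eigenvalue $\lambda$ is an index $k$ such that
$\lambda=\lambda_k(g)$. The \emph{nodal domains} of a real function $u$ are the
connected components of $\set{u\ne0}$.\medskip

By Courant's theorem \cite[Chap.~VI.6]{CH}, an eigenfunction with labelling $k$
has at most $k$ nodal domains. The \emph{Extended Courant property} asks for the
same bound for linear combinations of the first $k$ eigenfunctions. It is false
in general, see \cite{Arn,BH}. Constants being eigenfunctions, the property
would in particular bound the number of components of $\set{\Phi>1}$, for any
eigenfunction $\Phi$. Buhovsky, Logunov and Sodin \cite{BLS} found a metric on
$\T^2=(\R/2\pi\Z)^2$ for which this number is infinite, for a whole sequence of
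eigenfunctions. The following theorem came next. In it, $g_0$ is the flat or the
round metric.

\begin{theorem}[{B\'erard, Charron and Helffer
\cite[Propositions~4.2, 5.1, 5.2]{BCH}}]\label{T-BCH}
In each of the following cases, there exist a smooth positive function $Q$, and
an eigenfunction $\Phi$ of the metric $Q\,g_0$, such that $\set{\Phi>1}$ has
infinitely many connected components.
\begin{enumerate}
\item On $\T^2$, with $Q=Q(x)$ arbitrarily close to $1$ in the $C^\infty$
topology.
\item On $\Ss^2$, with eigenvalue $2$ and labelling at most $4$.
\item On $\Ss^2$, for every large integer $m$, with eigenvalue $m(m+1)$ and
$|Q-1|\le\frac2m$.
\end{enumerate}
\end{theorem}

The difficult case is the sphere. In \cite[Section~5]{BCH}, the factor
$\sin^m\theta$ of a spherical harmonic is flattened along the equator, and then
made to oscillate. The flattening changes $Q$ by a definite amount, namely
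$\frac1{m+1}$ on the equator. The positivity of $Q$ and the labelling therefore
depend on precise second derivative bounds, for several auxiliary families of
functions with three parameters. As far as we know, this is the only proof in
the literature; it is the one used in the recent paper \cite{Koi}.\medskip

We modify the eigenfunction near a single point instead, and we keep its
Laplacian at that point. The whole error then tends to zero with one parameter,
no constant has to be computed, and the shape of the surface plays no role.

\begin{theorem}\label{T-main}
Let $(M,g_0)$ be any closed surface, let $\lambda>0$ be an eigenvalue of $g_0$,
and let $\varepsilon>0$. There exist smooth functions $Q>0$ and $\Phi$ on $M$
with the following properties.
\begin{enumerate}
\item $|Q-1|\le\varepsilon$, and $-\Delta_{Qg_0}\Phi=\lambda\,\Phi$.
\item The set $\set{\Phi>1}$ has infinitely many connected components.
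\item Every labelling of $\lambda$ for $Q\,g_0$ is a labelling of $\lambda$ for
$g_0$.
\end{enumerate}
\end{theorem}

On the round sphere, the positive eigenvalues are the numbers $m(m+1)$, $m\ge1$,
and the eigenvalue $2$ has labellings $2,3,4$. Theorem~\ref{T-main} thus contains
Assertions~(2) and~(3) of Theorem~\ref{T-BCH}, the latter for every $m\ge1$ and
with any $\varepsilon$ in place of $\frac2m$. Assertion~(1) takes a few lines,
see Subsection~\ref{SS-T2}.\medskip

Two ingredients are taken from \cite{BCH}, where the approach is traced back to
\cite{JN,BLS}: one chooses the eigenfunction first and solves for the conformal
factor, and one produces the components with a flat oscillating function. The
logarithmic cut-off is a classical device of potential theory. Our contribution
is to apply it to a difference whose Laplacian vanishes at the centre. Among
related results, the first nonconstant eigenfunction can have any finite number
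of local maxima on a positively curved sphere \cite{Zha}, and arbitrarily many
critical points in higher dimension \cite{EPS}. In \cite{ADLT}, small smooth
deformations of a generic eigenfunction are realized by nearby metrics; such
deformations create no new critical point.\medskip

Theorem~\ref{T-main} is proved in Section~\ref{S-main}.
Section~\ref{S-smooth} deals with perturbations which are small in $C^\infty$,
and Section~\ref{S-fin} contains some comments. The first part of \cite{BCH}
gives counterexamples of a different nature, in triangles and regular polygons.
They are independent of Theorem~\ref{T-BCH}. For completeness, we derive them in
Appendix~\ref{A-poly} from an argument of Rohleder.

\section{Counterexamples on any closed surface}\label{S-main}

\subsection{Changing an eigenfunction where it is positive}\label{SS-pe}

We write $\Delta_0$, $\nabla$ for the Laplacian and the gradient of $g_0$. In
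dimension two, $\Delta_{Qg_0}=Q^{-1}\Delta_0$.

\begin{lemma}\label{L-Q}
Assume that $-\Delta_0u=\lambda u$ with $\lambda>0$, and let $K$ be a compact
subset of $\set{u>0}$. Let $v_t$ be smooth functions supported in $K$, such that
$v_t$ and $\Delta_0v_t$ tend to $0$ uniformly as $t\to0$. For $t$ small, the
function
\begin{equation}\label{E-Q}
Q_t=1-\frac{\Delta_0v_t+\lambda v_t}{\lambda\,(u+v_t)}\ \text{ on }K,
\qquad Q_t=1\ \text{ elsewhere},
\end{equation}
is smooth and positive, and $u+v_t$ is an eigenfunction of $Q_t\,g_0$ with
eigenvalue $\lambda$. Moreover, $Q_t\to1$ uniformly.
\end{lemma}

\begin{proof}
The numerator is smooth, is supported in $K$, and tends to $0$ uniformly. For
$t$ small, the denominator is at least $\frac\lambda2\min_Ku$ on $K$. Finally,
\eqref{E-Q} gives
$\lambda Q_t\,(u+v_t)=\lambda u-\Delta_0v_t=-\Delta_0(u+v_t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T-main}}\label{SS-proof}

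Let $u$ be an eigenfunction of $g_0$ with eigenvalue $\lambda$, normalized by
$\max u=u(p)=1$. Take local coordinates $(x,y)$ centred at $p$, such that
$g_0=dx^2+dy^2$ at the point $p$, and set $r=\sqrt{x^2+y^2}$. Fix a small closed
coordinate disk $K\subset\set{u>0}$ centred at $p$. The letter $C$ denotes
constants which do not depend on the parameter $t$ below.\medskip

\noindent\fbox{Step~1.}~~\emph{A local model.} Define
\begin{equation}\label{E-w}
f(x)=e^{-1/x^2}\sin\frac{\pi}{x}\,,\qquad
w(x,y)=1+f(x)-\frac\lambda2\,y^2 ,
\end{equation}
with $f(0)=0$. The function $f$ is smooth, and all its derivatives vanish at
$0$. The sets
\[
U_k=\set{\tfrac1{2k+1}<x<\tfrac1{2k}\,,\ \ \tfrac\lambda2\,y^2<f(x)},
\qquad k\ge1,
\]
are nonempty, open, connected and disjoint, and they shrink to $p$. We have
$w>1$ in $U_k$, and $w=1$ on $\partial U_k$. Hence, if a function $\Phi$ on $M$
equals $w$ near $p$, then $U_k$ is a component of $\set{\Phi>1}$ for all large
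$k$.\medskip

\noindent\fbox{Step~2.}~~\emph{Inserting the model.} At $p$, both $u$ and $w$
have value $1$, gradient $0$, and Laplacian $-\lambda$. Their difference
$h=w-u$ therefore satisfies, on $K$,
\begin{equation}\label{E-h}
|h|\le Cr^2,\qquad|\nabla h|\le Cr,\qquad|\Delta_0h|\le Cr .
\end{equation}
Fix a smooth function $\eta:\R\to[0,1]$, equal to $1$ on $(-\infty,-2]$ and to
$0$ on $[-1,\infty)$. For small $t>0$, let
\[
\chi_t=\eta(t\log r),\qquad v_t=\chi_t\,h .
\]
The function $\chi_t$ equals $1$ near $p$, and vanishes for $r\ge e^{-1/t}$, so
that $v_t$ extends by zero to a smooth function on $M$, supported in $K$. Since
$|\nabla\log r|\le C/r$ and $|\Delta_0\log r|\le C/r^2$, the chain rule gives
\begin{equation}\label{E-chi}
|\nabla\chi_t|\le\frac{Ct}{r}\,,\qquad|\Delta_0\chi_t|\le\frac{Ct}{r^2}\,.
\end{equation}
By \eqref{E-h} and \eqref{E-chi}, we have $|v_t|\le Ce^{-2/t}$, and
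\[
|\Delta_0v_t|\le\chi_t\,|\Delta_0h|+2\,|\nabla\chi_t|\,|\nabla h|
+|h|\,|\Delta_0\chi_t|\le C\,\big(e^{-1/t}+t\big).
\]
Lemma~\ref{L-Q} applies, and gives Assertion~(1) with $Q=Q_t$ and $\Phi=u+v_t$,
for $t$ small. As $\Phi=w$ near $p$, Step~1 gives Assertion~(2).\medskip

\noindent\fbox{Step~3.}~~\emph{The labelling.} The Rayleigh quotient of $Q\,g_0$
is $\int|\nabla\psi|^2\big/\int Q\,\psi^2$, with integrals taken for $g_0$. If
$\lambda_k(Q\,g_0)=\lambda$, the min-max principle yields
\begin{equation}\label{E-mm}
\lambda\,\min Q\le\lambda_k(g_0)\le\lambda\,\max Q .
\end{equation}
The spectrum of $g_0$ is discrete, so this forces $\lambda_k(g_0)=\lambda$ when
$Q$ is uniformly close enough to $1$. Theorem~\ref{T-main} is proved.\hfill\qed

\section{Smooth perturbations of $\T^2$ and $\Ss^2$}\label{S-smooth}

When the initial eigenfunction is maximal along a whole circle, there is no
Hessian to correct, and it suffices to add a small oscillation along the circle.
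We use the $2\pi$-periodic function $F(s)=f(\sin s)$, with $f$ as in
\eqref{E-w}. It is smooth, and $\set{F>0}$ has infinitely many components in
$\R/2\pi\Z$.

\subsection{The torus}\label{SS-T2}

Here we use the formula of \cite[Section~4]{BCH}, with a small amplitude in
place of a large frequency.

\begin{proof}[Proof of Theorem~\ref{T-BCH}(1)]
For small $t>0$, let
\begin{equation}\label{E-T2}
\rho=1+tF,\qquad\Phi(x,y)=\rho(x)\cos y,\qquad
Q(x)=1-\frac{\rho''(x)}{\rho(x)}\,.
\end{equation}
Then $-\Delta_0\Phi=Q\,\Phi$, and $Q\to1$ in $C^\infty$ as $t\to0$. The
projection $(x,y)\mapsto x$ maps $\set{\Phi>1}$ onto $\set{F>0}$, so the first
set has at least as many components as the second.
\end{proof}

The same formula gives the analytic examples of
\cite[Propositions~4.4 and~4.6]{BCH}. Their labelling is found there by
second order perturbation theory. A choice of test functions is enough.

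\begin{proposition}\label{P-an}
Let $n\ge3$, and take $\rho(x)=1+t\cos(nx)$ in \eqref{E-T2}. For small $t>0$,
the metric $g=Q\,g_0$ is real analytic, the set $\set{\Phi>1}$ has at least $n$
components, and $\lambda_3(g)<1=\lambda_4(g)=\lambda_5(g)$.
\end{proposition}

\begin{proof}
Only the last assertion needs an argument. Both $\rho\cos y$ and $\rho\sin y$
have eigenvalue $1$, and by \eqref{E-mm} its labellings are at most $5$. It
remains to see that $\lambda_3(g)<1$. Define a new coordinate $\theta$ on
$\R/2\pi\Z$ by $d\theta=c\,\rho^{-2}dx$, where $c=2\pi/\int\rho^{-2}dx$. Let
$\psi(x)=\rho\,\zeta$, with $\zeta\ne0$ in the span of
$1,\cos\theta,\sin\theta$. Integration by parts gives
\[
\int(\psi_x^2-Q\psi^2)\,dx=\int\rho^2(\zeta_x^2-\zeta^2)\,dx
=c\int\zeta_\theta^2\,d\theta-\frac1c\int\rho^4\zeta^2\,d\theta .
\]
As a function of $\theta$, $\rho^4$ has period $2\pi/n$, whereas $\zeta^2$ has
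degree at most $2<n$. We may thus replace $\rho^4$ by its mean value
$\frac{c}{2\pi}\int\rho^2dx$, which exceeds $c^2$ by the Cauchy--Schwarz
inequality. Since $\int\zeta_\theta^2\,d\theta\le\int\zeta^2\,d\theta$, the
right-hand side is negative. The Rayleigh quotient of $g$ is therefore less
than $1$ on a space of dimension three.
\end{proof}

\subsection{The sphere}\label{SS-S2}

The next statement improves Theorem~\ref{T-BCH}(3), and does not use
Subsection~\ref{SS-proof}.

\begin{proposition}\label{P-S2}
For every $m\ge2$, there are functions $Q$ on $\Ss^2$, arbitrarily close to $1$
in $C^\infty$, such that $Q\,g_0$ has an eigenfunction $\Phi$, with eigenvalue
$m(m+1)$, for which $\set{\Phi>1}$ has infinitely many components.
\end{proposition}

\begin{proof}
Let $z$ be the height and $\varphi$ the longitude. Let $a<b$ be consecutive
zeros of the Legendre polynomial $P_m$ in $(-1,1)$. Let $u(z)$ be the multiple
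of the spherical harmonic $P_m(z)$ which is positive on $(a,b)$, with maximum
$u(z_0)=1$ on this interval. Take $\beta\in C_c^\infty(a,b)$, with $\beta\ge0$
and $\beta(z_0)=1$. Apply Lemma~\ref{L-Q} to
\[
\Phi=u(z)+t\,\beta(z)\,F(\varphi),\qquad t>0 .
\]
By \eqref{E-Q}, $Q_t\to1$ in $C^\infty$. The function $\Phi$ vanishes on the
boundary of the band $\set{a<z<b}$, and $\varphi$ maps the part of
$\set{\Phi>1}$ inside this band onto $\set{F>0}$.
\end{proof}

\section{Final comments}\label{S-fin}

\begin{remark}
Proposition~\ref{P-S2} fails for $m=1$, so that the uniform norm in
Theorem~\ref{T-main} cannot be replaced by the $C^1$ norm. Indeed, assume that
$Q_j\to1$ in $C^1(\Ss^2)$, and that $-\Delta_0\Phi_j=2\,Q_j\Phi_j$ with
$\|\Phi_j\|_{L^2}=1$. By elliptic estimates, a subsequence converges in $C^2$ to
a nonzero linear function. Its terms eventually have exactly two critical
points, whereas each component of a super-level set contains one.
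\end{remark}

\begin{remark}
The metrics for which $\lambda_2$ is simple are dense \cite{Uhl}. Applying
Theorem~\ref{T-main} to them, we see that any metric on a closed surface is a
uniform limit of smooth metrics for which a combination of the first \emph{two}
eigenfunctions has infinitely many nodal domains.
\end{remark}

\begin{remark}
The critical points of $w$ with $x>0$ are isolated, and each $U_k$ contains one.
Hence the eigenfunction in Theorem~\ref{T-main} has infinitely many isolated
critical points. As in \cite{BCH}, we treat one eigenfunction at a time, and we
do not recover the infinite sequence of \cite{BLS}.
\end{remark}

\appendix

\section{Triangles and regular polygons, Neumann boundary condition}
\label{A-poly}

We denote Neumann eigenvalues by $0=\nu_1<\nu_2\le\cdots$. For $0<b\le1$, let
$\cT(b)$ be the triangle with vertices $(0,0)$ and $(\sqrt3,\pm b)$. Let $\cP_N$
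be the regular $N$-gon inscribed in the unit disk $\cD$.

\begin{proposition}[{\cite[Propositions~2.3 and~3.1]{BCH}}]\label{P-poly}~
\begin{enumerate}
\item For $b<1$, the eigenvalue $\nu_2(\cT(b))$ is simple, and has an
eigenfunction $u$ with $u(\sqrt3,0)=1<\max u$. The function $u-a$ has two nodal
domains if $\min u<a<1$, three if $1\le a<\max u$, and one otherwise.
\item For $N$ large, there are an eigenfunction $u$ for $\nu_6(\cP_N)$ and a
number $a$ such that $u-a$ has exactly $N+1$ nodal domains.
\end{enumerate}
\end{proposition}

Both domains are obtained by reflecting a right triangle $T=OHA$, where
$O=(0,0)$, $H=(x_0,0)$ and $A=(x_0,y_0)$, with $x_0,y_0>0$. The following lemma
replaces the theorem of Miyamoto \cite{Miy} used in \cite{BCH}. It is not new:
see \cite{AB} for the statement, and \cite{Roh} for the proof, which we
reproduce.

\begin{lemma}\label{L-mono}
The eigenvalue $\nu=\nu_2(T)$ is simple. It has an eigenfunction
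$u\in C(\overline T)$ such that $u_x>0$ and $u_y>0$ in $T$, and $u(H)<u(A)$.
\end{lemma}

\begin{proof}
We use three classical facts. The Neumann eigenfunctions of $T$ belong to
$H^2(T)\subset C(\overline T)$ \cite[Theorem~3.2.1.3]{Gri}. An $H^1$ vector
field $X$ tangent to $\partial T$ satisfies
$\|\nabla X\|^2=\|\dive X\|^2+\|\curl X\|^2$, with $L^2$ norms
\cite[Section~4.3.1]{Gri}. The first Dirichlet eigenvalue $\delta$ of $T$ is
larger than $\nu$ \cite{Pol}.

Let $u$ be any eigenfunction for $\nu$, and let $X=(|u_x|,|u_y|)$. Each side of
$T$ has a direction vector with nonnegative entries, so $X$ is tangent to
$\partial T$, as is $\nabla u$. Hence
$\|\nabla X\|^2=\|\nabla^2u\|^2=\|\Delta u\|^2=\nu\|X\|^2$. Take the orthogonal
Helmholtz decomposition $X=\nabla\phi+\nabla^\perp\psi$, where $\phi$ has mean
zero and satisfies the Neumann condition, and $\psi$ satisfies the Dirichlet
condition. Then
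\[
\nu\|\nabla\phi\|^2+\nu\|\nabla\psi\|^2=\|\Delta\phi\|^2+\|\Delta\psi\|^2
\ge\nu\|\nabla\phi\|^2+\delta\|\nabla\psi\|^2 .
\]
Thus $\psi=0$, and $\phi$ is an eigenfunction for $\nu$. The functions
$\phi_x=|u_x|$ and $\phi_y=|u_y|$ are nonnegative and superharmonic. Neither is
identically zero, since the Neumann condition on $OA$ would then make $\phi$
constant. Both are therefore positive in $T$. As $u_x$ has no zero in $T$ for
any eigenfunction $u$, the eigenvalue is simple, and we may take $u=\phi$.
Reflecting across $HA$, we see in the same way that $u_y>0$ on the open side
$HA$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-poly}]
Extend the function $u$ of Lemma~\ref{L-mono} by reflections to an eigenfunction
of $\cT(b)$, with axis $OH$, or of $\cP_N$, with centre $O$ and apothem $OH$.
By convexity, we may count components in the closed domain. From any point of
$\overline T$, going down and then left leads to $O$ and does not increase $u$;
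going right and then up leads to $A$ and does not decrease $u$. Hence
$\set{u<a}$ is connected or empty. For $a<u(H)$, the set $\set{u>a}$ is
connected too, since it contains all the images of $HA$. For $u(H)\le a<u(A)$,
it avoids the images of $OH$, and has one component for each image of $A$, that
is, $2$ or $N$ components. It remains to find the labelling of $\nu_2(T)$.
\smallskip

\emph{The triangle.} We show that the second eigenfunctions are even in $y$, by
a variant of the proof of \cite[Theorem~3.1]{LS}. Stretch $\cT(b)$ onto the
equilateral triangle $\cT(1)$, for which $\nu_2=\mu:=4\pi^2/9$ (Lam\'e, see
\cite{LS}). With $s=b^{-2}-1>0$, the Rayleigh quotient becomes
$(\|\nabla\psi\|^2+s\|\psi_y\|^2)/\|\psi\|^2$. On odd functions it is at least
$\mu+s\pi^2/4$, because vertical sections have length at most $2$. On the other
hand, among the three rotated copies of a second eigenfunction of $\cT(1)$, one
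satisfies $\|\psi_y\|^2\le\frac12\|\nabla\psi\|^2$, by averaging. Hence
$\nu_2(\cT(b))\le\mu+s\mu/2<\mu+s\pi^2/4$. It follows that the second
eigenfunctions of $\cT(b)$ are the nonzero multiples of $u$. Finally, $u(H)>0$,
since otherwise $u$ would have three nodal domains, against Courant's theorem.
We can thus normalize $u(H)=1$.\smallskip

\emph{The polygon.} Write $\partial\cP_N$ in polar coordinates as $r=R(\theta)$.
The map $(r,\theta)\mapsto(r/R(\theta),\theta)$ sends $\cP_N$ onto $\cD$, and
$T$ onto a sector of angle $\pi/N$. Its differential tends uniformly to the
identity, since $\cos\frac\pi N\le R\le1$ and $|R'|\le\tan\frac\pi N$. By the
min-max principle, the ratios of corresponding nonzero eigenvalues tend to $1$.
The nonradial modes of the sector have eigenvalues at least $N^2$. For $N\ge4$,
its second eigenvalue is therefore the first nonzero radial eigenvalue of $\cD$,
which is $\nu_6(\cD)\approx14.68$. Since $\nu_5(\cD)\approx9.33$ and
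$\nu_7(\cD)\approx17.65$, we get $\nu_2(T)=\nu_6(\cP_N)$ for $N$ large.
\end{proof}

\end{document}
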